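# Rank Screening: A Lossless and Worst-Case Optimal Pixel Selection for Time Slides in Gravitational Wave Unmodelled Searches

Claude

*Autonomous unpublished manuscript*

## Abstract

Unmodelled gravitational wave searches estimate their background by repeating the analysis on many time slides. The `PycWB` framework accelerates pixel finding and clustering by a factor of 4 to 6 through parallel processing, but testing $N$ pixels in each of $L$ slides still takes $NL$ tests. This paper introduces the rank screen, an algorithm that returns exactly the same pixels without this scan. For $K$ detectors and a full set of slides with no repeated pairwise shift, it takes time $O(N+p^{2/K}NL)$, where $p$ is the fraction of above-threshold pixels averaged over all possible slides. The bound needs no noise model and is optimal in the worst case. For two detectors the cost is linear in the input plus the output. With $p=10^{-3}$ and 1201 slides, the number of energy additions and comparisons falls by a factor of at least 89 for two detectors and 22 for three. These are proved operation counts. No implementation or timing is reported.

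## 1. Motivation and Significance

The significance of a gravitational wave (GW) candidate is measured against a background obtained by shifting the detector streams in time. The coherent WaveBurst (`cWB`) algorithm adds the time-frequency energy maps of the detectors, selects the "black" pixels above a threshold, clusters them, and evaluates a coherent likelihood on the clusters [1]. A search repeats this procedure for thousands of time slides [2].

Xu, Tiwari and Drago reorganized `cWB` into the modular package `PycWB` [3]. Using several processes, they obtained a speedup of 4 to 6 in pixel finding and clustering, and of 2 to 3 overall. Parallel processing divides the work without reducing it. In the example configuration of [3] the nominal black pixel probability is $10^{-3}$, so almost every test in a scan of the maps has a negative outcome.

Other searches make slides cheap by first selecting candidates in single detectors. `PyCBC` slides lists of thresholded triggers [4], and Thrane and Coughlin identify clusters in individual detectors before computing a coherent statistic [5]. The recent matched-filter method of Kacanja and Nitz follows up loud single-detector triggers and accepts a small false-dismissal probability [6]. Applied to `cWB`, single-detector thresholds either change the selected pixels or must be set very low. Section 3.2 compares the present method with the best lossless thresholds.

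For two detectors, sorting gives a classical way to list the pairs with a large sum [7, 8], and the two-detector case below is an application of that idea. The direct extension fails for larger networks, because most energetic combinations of samples belong to slides that were not requested. Sorted access to a monotone score is also the basis of the threshold algorithm of Fagin, Lotem and Naor [9]. Ranked join algorithms [10] treat related listing problems, with bounds in terms of relation sizes and query width. To our knowledge, these works give no bound for this problem in terms of the black pixel fraction.

This paper provides such a bound for any network, together with matching lower bounds. The main new ingredient is a packing inequality for monotone sets. Section 2 describes the algorithm and states its guarantees, Section 3 evaluates them for a configuration close to that of [3], and Section 4 discusses their scope. The proofs are in the appendices.

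## 2. Algorithm Description

### 2.1 Configuration and inputs

Consider $K\ge2$ detectors and a segment of $M$ lag steps, shifted circularly. The lag step is a whole number of time bins at every resolution. A *site* $\sigma$ specifies a resolution, a frequency layer and a time bin within one lag step. With $n$ sites, each detector has $N=nM$ energies
$$e_k(\sigma,t),\qquad t\in\mathbb Z_M .$$
These maps are the input. We assume that whitening and any maximization over time-of-flight delays have been applied to each map before sliding.

A *slide* is a vector $\lambda\in\mathbb Z_M^K$ with $\lambda_1=0$. The user supplies a list of $L$ distinct slides. The network pixel $(\lambda,\sigma,t)$ is *black* if
$$B_\sigma\big(e_1(\sigma,t+\lambda_1),\dots,e_K(\sigma,t+\lambda_K)\big)=1. \tag{1}$$
The standard rule tests $e_1+\dots+e_K\ge E_0$. We require only that $B_\sigma$ takes constant time and is *monotone*: raising an energy never changes the value from 1 to 0.

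Correctly rounded addition is monotone, so the floating-point sum, taken in a fixed order, is such a rule. A vetoed sample can be given a special lowest value that forces $B_\sigma=0$. Times are measured on a random-access machine, and implied constants depend only on $K$.

The task is to list the $Z$ black pixels of the requested slides. Its cost depends on two parameters.

**Black fraction.** Let $p$ be the fraction of black pixels over all $M^{K-1}$ possible slides. Equivalently, $p$ is the fraction of the $nM^K$ tuples $(\sigma,t_1,\dots,t_K)$ that satisfy the rule. It is a property of the actual data, glitches included. The algorithm does not need to know it.

**Balance of the list.** For $1\le r\le K$, let $\mu_r$ be the largest number of listed slides that have the same relative shifts on some set of $r$ detectors. There are $M^{r-1}$ possible relative shifts, so
$$\beta_r=\frac{\mu_rM^{r-1}}{L}\ge1 .$$
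Every list has $\beta_1=1$. A list of $M$ slides with no repeated pairwise shift has $\beta_2=1$. When $M$ is coprime to $(K-1)!$, an example is
$$\lambda=(0,s,2s,\dots,(K-1)s),\qquad s\in\mathbb Z_M. \tag{2}$$

### 2.2 The rank screen

Fix an order $r$. The usual choice is $r=2$. At each site, sort the energies of detector $k$ as $a_k(1)\ge\dots\ge a_k(M)$, and call the position of a sample its *rank*. With $[M]=\{1,\dots,M\}$, the black tuples at this site form the set
$$D=\{x\in[M]^K: B_\sigma(a_1(x_1),\dots,a_K(x_K))=1\}.$$
By monotonicity, $D$ is a *down-set*: if $x\in D$ and $x'\le x$ in every coordinate, then $x'\in D$. This set is never constructed explicitly.

Let $J$ be a set of $r$ detectors and let $u\in[M]^J$. Write $(u;m)$ for the vector that equals $u$ on $J$ and $m$ in all other coordinates. The *rank screen* consists of the sets
$$S_J=\{u\in[M]^J:\ (u;\max u)\in D\},\qquad |J|=r. \tag{3}$$
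For $r=2$, a pair of samples passes if it would be black when every other detector had the rank of the worse-ranked member of the pair.

The algorithm has four steps.

1. For each $J$, put the slides into buckets according to their relative shifts on $J$.
2. At each site, rank the samples and enumerate each $S_J$.
3. For each $u\in S_J$, look up the slides that align these $r$ samples. Each such slide determines one network pixel. We call its examination a *visit*.
4. Report a visited pixel if it satisfies (1) and $J$ is its *leading set*. The leading set consists of the $r$ detectors with the smallest ranks, with ties broken by detector index.

The following pseudocode compares the two approaches.

```python
# Full scan
for lam in slides:
    for site, t in pixels:
        if black(lam, site, t):
            report(lam, site, t)

# Rank screen
for site in sites:
    a, time, rank = sort_each_detector(site)
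    for J in subsets(detectors, r):
        for u in screen(site, a, J):                # Eq. (3)
            tJ = [time[j][u[j]] for j in J]
            for lam in bucket[J][relative(tJ)]:     # one visit
                t = (tJ[0] - lam[J[0]]) % M
                x = [rank[k][(t + lam[k]) % M] for k in detectors]
                if leading(x, r) == J and black(lam, site, t):
                    report(lam, site, t)
```

### 2.3 Exactness and cost

**Theorem 1.** *For any maps, monotone rules, list of slides and order $1\le r\le K$, the algorithm reports every black pixel exactly once and reports nothing else. Its number of visits satisfies*
$$V\le\binom Kr\,\beta_r\,p^{r/K}NL. \tag{4}$$
*If sorting is replaced by the partial ranking of Appendix A.4, the output is unchanged, and it is produced in the order of the full scan in total time*
$$O\big(N+\beta_rL+\beta_r\,p^{r/K}NL\big). \tag{5}$$

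Table 1 lists the main cases. When all possible slides are requested, $pNL=Z$ by the definition of $p$.

| Network and slides | $r$ | Time |
|---|---|---|
| Two detectors, all $M$ slides | 2 | $O(N+Z)$ |
| Any $K$, $M$ slides with no repeated pairwise shift | 2 | $O(N+p^{2/K}NL)$ |
| Any $K$, all $M^{K-1}$ slides | $K$ | $O(N+L+Z)$ |
| Any $K$, any list | 1 | $O(N+L+p^{1/K}NL)$ |

*Table 1: Cost for arbitrary data. The full scan takes time $\Theta(NL)$ in every row.*

Under the usual assumptions for time slides, $p$ can be replaced by a probability, and short lists can also be handled efficiently.

**Corollary 2.** *Suppose that the rules are fixed, the detectors are mutually independent, and the distribution of each $e_k(\sigma,t)$ does not depend on $t$. Let $p_0$ be the probability that a network pixel is black, averaged over sites. Then (4) and (5) hold in expectation with $p_0$ in place of $p$. If all shifts lie in $\{0,\dots,W-1\}$ with $2W\le M$, a blockwise version attains the expected time (5) with $\beta_r$ replaced by $\mu_rW^{r-1}/L$.*

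For example, two detectors with $L\le M/2$ consecutive slides need expected time $O(N+p_0NL)$. The noise may be non-Gaussian and correlated between pixels.

### 2.4 Optimality

A *lossless screen of order $r$* at a site is a collection of $r$-detector tuples of samples such that every black $K$-tuple contains one of them. Such a screen works for every list of slides. It may be tailored to the data at unlimited cost.

**Theorem 3.**

*(a) At every site of every data set, the rank screen is at most $\binom Kr$ times larger than the smallest lossless screen of order $r$.*

*(b) Let $M$ be coprime to $(K-1)!$ and let $1\le r\le K$. There is a list with $\beta_r=1$, equal to (2) when $r=2$, with the following property. For every $m\in[M]$ there are maps with $p=(m/M)^K$ under the standard rule on which any correct deterministic listing algorithm takes time $\Omega(N+p^{r/K}NL)$.*

Part (a) holds for each individual data set, within the class of screens. Part (b) holds for all deterministic algorithms, in the worst case. It shows that the exponent $r/K$ in Theorem 1 cannot be improved.

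### 2.5 Clustering and parallelization

The subsequent clustering does not need a scan either. Keep one scratch map, initially empty. For each slide, write its black pixels into the map, apply the neighbour cuts, find the connected components by graph search, and erase the entries that were written. Any other neighbouring energy can be computed on demand. For cuts and links with neighbourhoods of bounded size, this takes $O(N+L+Z)$ time in total.

The later modules therefore receive the same pixels in the same order, with energies computed by the same floating-point expression. Any deterministic superclustering and likelihood code returns bit-identical triggers.

The sites can be processed independently, and the final ordering makes the output independent of the schedule. Theorem 1 also applies separately to each resolution. The reduction in work can thus be combined with the parallelization across layers in [3].

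## 3. Illustrative Examples

### 3.1 Arbitrary data

The example configuration of [3] has segments of 1200 s, a lag step of 1 s and `bpp: 0.001`. We take the nearby prime $M=L=1201$, the list (2), $r=2$, and any data with $p=10^{-3}$.

We count additions and comparisons of energies. One test of the standard rule uses $K$ of them, so the scan uses $KNL$. For the rank screen we use a full merge sort, which needs at most $KN\log_2M$ comparisons.

Each $S_J$ is a staircase in $[M]^2$. Its boundary is found with at most $2M$ tests: start at $(1,M)$, increase the first coordinate after a success, and decrease the second after a failure. Over all pairs and sites this uses at most $K^2(K-1)N$ operations. Each visit adds at most one test. With $f=V/(NL)$, the operation count therefore falls by a factor of at least
$$G=\frac{L}{\log_2M+K(K-1)+fL}. \tag{6}$$

| $K$ | Bound (4) on $f$ | Guaranteed reduction $G$ |
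|---|---|---|
| 2 | 0.001 | 89 |
| 3 | 0.030 | 22 |
| 4 | 0.190 | 4.8 |
| 5 | 0.631 | 1.5 |

*Table 2: Reduction in energy operations for any data with $p=10^{-3}$, including sorting. The values of $G$ are rounded down.*

As $M=L$ grows, $G$ tends to $1/f$. This limit is 1000 for two detectors and at least 33 for three.

### 3.2 Gaussian noise

Suppose that the detectors are independent and that each energy has the unit exponential distribution. This describes complex Gaussian pixels without delay maximization. The threshold is determined by $p_0=e^{-E_0}\sum_{j<K}E_0^j/j!$.

Since the detectors have the same distribution, we can compare energies directly instead of ranks. In this variant the leading set consists of the two detectors with the largest energies. A pair passes if the rule holds when all other detectors are given the smaller of its two energies. The variant is lossless by monotonicity, and its sets are again staircases, so (6) applies.

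Each pair of samples is aligned by exactly one slide of (2). Conditioning on the smaller energy $y$ gives
$$\mathbb Ef=K(K-1)\int_0^\infty e^{-y}\,e^{-\max\{y,\;E_0-(K-1)y\}}\,dy .$$
Splitting the integral at $y=E_0/K$ yields $\mathbb Ef=p_0$ for $K=2$, and
$$\mathbb Ef=K(K-1)\left[\frac{e^{-2E_0/K}-e^{-E_0}}{K-2}+\frac{e^{-2E_0/K}}2\right]\qquad(K\ge3). \tag{7}$$

For comparison, suppose that each sample of detector $k$ above a threshold $\theta_k>0$ is followed up in every slide. This is lossless only if $\sum_k\theta_k\le E_0$. By convexity, its expected visit fraction is $\sum_ke^{-\theta_k}\ge Ke^{-E_0/K}$, with equality at $\theta_k=E_0/K$. It needs no sorting, so its reduction factor is $L/(1+fL)$.

| $K$ | $E_0$ | Best thresholds: $\mathbb Ef$ | Reduction | Pair screen: $\mathbb Ef$ | Reduction |
|---|---|---|---|---|---|
| 2 | 9.233 | 0.0198 | 48 | 0.0010 | 89 |
| 3 | 11.229 | 0.0711 | 13 | 0.0050 | 54 |
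| 4 | 13.062 | 0.153 | 6.5 | 0.0175 | 27 |
| 5 | 14.794 | 0.259 | 3.8 | 0.0449 | 14 |

*Table 3: Expected visit fractions and reductions in the expected operation count for $p_0=10^{-3}$, evaluated from the formulas above.*

The energy-ordered variant does not satisfy (4) on arbitrary data. For example, let $K=3$, and let the detectors have constant energies $E_0/3$, $E_0/3$ and $0$. Then $p=0$, but every pair from the first two detectors passes. The rank screen is empty on these data.

## 4. Conclusions

The pixel selection of `cWB` and `PycWB` can be carried out for many time slides without scanning each slide, and with no change in the output. The rank screen reduces the cost from $\Theta(NL)$ to $O(N+p^{2/K}NL)$ for a full set of slides with distinct pairwise shifts. The bound holds for arbitrary data and is optimal in the worst case. Because it reduces the total work, it complements the parallel speedup of [3].

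The result has three limitations. First, it concerns pixel selection and clustering in background runs. It does not accelerate a single unshifted analysis, the construction of the maps, superclustering or the sky likelihood. Second, the tables count energy operations. They omit index arithmetic and memory access, and a full scan is well suited to vector instructions, so the gain in running time remains to be measured. Third, for three or more detectors in independent noise, Theorem 3 does not exclude a faster method outside the class of screens.

## Appendix A. Proof of the upper bounds

### A.1 Exactness

Every reported pixel satisfies (1). Conversely, take a black pixel with rank vector $x\in D$ and leading set $J$, and let $x_J$ be the restriction of $x$ to $J$. Every coordinate outside $J$ is at least $\max x_J$, so $(x_J;\max x_J)\le x$. Since $D$ is a down-set, $x_J\in S_J$.

The slide of this pixel aligns these $r$ samples, so the pixel is visited and reported. A pixel is visited at most once for each set of detectors, and only its leading set can report it. It is therefore reported exactly once.

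### A.2 A packing inequality

The following lemma is proved by packing disjoint cubes, in the manner of the interval proof of Kraft's inequality.

**Lemma 4.** *Let $d\ge1$, and let $A$ be a finite set of vectors of $d$ positive integers. Let $h$ be an integer-valued function on $A$ such that $h(v)\ge\max v$, and $h(v)\ge h(v')$ whenever $v\le v'$. Then*
$$\sum_{v\in A}h(v)^{-d}\le1 .$$

*Proof.* Assign to $v$ the cube
$$Q_v=\prod_{i=1}^d\Big(\frac{v_i-1}{h(v)},\ \frac{v_i}{h(v)}\Big].$$
It has volume $h(v)^{-d}$, and it lies in $(0,1]^d$ because $h(v)\ge\max v$.

Suppose that $\xi\in Q_v\cap Q_{v'}$, labelled so that $h(v)\le h(v')$. Rounding each coordinate up gives
$$v=\lceil h(v)\xi\rceil\le\lceil h(v')\xi\rceil=v' .$$
Hence $h(v)\ge h(v')$. The two values of $h$ are then equal, and the same formula gives $v=v'$. The cubes are disjoint, so their volumes sum to at most one. ∎

**Lemma 5.** *For every down-set $D\subseteq[M]^K$ and every $J$ of size $r$, we have $|S_J|\le|D|^{r/K}$.*

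*Proof.* If $r=K$, then $S_J=D$. Let $r<K$, and for $u\in S_J$ define
$$h(u)=\max\{m\in[M]:(u;m)\in D\},\qquad R_u=\{u\}\times[h(u)]^{K-r}. \tag{8}$$
By (3), $h(u)\ge\max u$. Since $D$ is a down-set, $h$ is nonincreasing and $R_u\subseteq D$. The boxes $R_u$ are disjoint. Together with Lemma 4, this gives
$$\sum_{u\in S_J}h(u)^{K-r}\le|D|,\qquad \sum_{u\in S_J}h(u)^{-r}\le1 .$$
By Hölder's inequality,
$$|S_J|=\sum_{u\in S_J}\big(h(u)^{K-r}\big)^{r/K}\big(h(u)^{-r}\big)^{(K-r)/K}\le|D|^{r/K}. \qquad ∎$$

Equality holds when $D$ is a cube. For $K=2$ and $r=1$, the lemma is the familiar bound on the side of the Durfee square of a partition.

### A.3 Number of visits

Let $p_\sigma=|D|/M^K$ at site $\sigma$, so that $p$ is the average of the $p_\sigma$. Each element of a set $S_J$ causes at most $\mu_r$ visits. Lemma 5 and the concavity of $y\mapsto y^{r/K}$ give
$$V\le\mu_r\binom Kr M^r\sum_\sigma p_\sigma^{r/K}\le\binom Kr\mu_rM^rn\,p^{r/K}.$$
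Since $\mu_rM^rn=\beta_rNL$, this is (4).

### A.4 Running time

The buckets are built once, in time $O(M^{r-1}+L)=O(\beta_rL)$.

Each $S_J$ is a down-set, because $u'\le u$ implies $(u';\max u')\le(u;\max u)$. It can therefore be enumerated in lexicographic order, starting with a test of $(1,\dots,1)$. To advance, try each coordinate from last to first, increasing it by one and resetting all later coordinates to one. The first trial that lies in $S_J$ is the next element. If all trials fail, the enumeration is complete. This uses at most $r|S_J|+1$ tests.

Each bucket lookup and each visit takes constant time. Two stable counting sorts, first by pixel index and then by slide, restore the order of the scan in time $O(N+L+Z)$, where $Z\le V$.

It remains to remove the logarithmic cost of sorting. We use rank classes of geometrically increasing size, as in the layer-ordered heaps of [8]. Divide the samples of each detector into the classes of ranks $\{2^c,\dots,2^{c+1}-1\}\cap[M]$. An array can be partitioned at any prescribed rank in linear time [11]. Splitting off the classes from last to first therefore takes time $O(M+\sum_{2^c\le M}2^c)=O(M)$.

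Assign the labels within each class arbitrarily, and use these labels as ranks. In the screen test (3), replace each energy by the maximum of its class,
$$\tilde a_k(x)=a_k(2^c)\qquad\text{for }2^c\le x<2^{c+1}.$$
The final test (1) still uses the true energies.

The sequences $\tilde a_k$ are nonincreasing, so they define a down-set $\tilde D$. They dominate the true energies, so $\tilde D$ contains the label vector of every black tuple. The exactness proof of A.1 applies with $\tilde D$ in place of $D$.

Moreover, $\lceil x/2\rceil\le2^c$ gives $\tilde a_k(x)\le a_k(\lceil x/2\rceil)$. The coordinatewise map $x\mapsto\lceil x/2\rceil$ thus sends $\tilde D$ into $D$, and it is at most $2^K$-to-one. Hence $|\tilde D|\le2^K|D|$, and Lemma 5 shows that the bounds on the screen sizes and visits grow by at most $2^r$. Adding the costs gives (5) and completes the proof of Theorem 1. ∎

### A.5 Proof of Corollary 2

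At a given site, every tuple of times has the same probability of being black. Thus $\mathbb Ep=p_0$, and Jensen's inequality gives $\mathbb E\,p^{r/K}\le p_0^{r/K}$. This proves the first claim.

For the second, divide the reference times $t$ into at most $2M/W$ blocks of at most $W$ consecutive values. The pixels of one block involve only a circular window of $2W$ consecutive samples. Run the algorithm on each site and window, with ranks in $[2W]$, and discard visits whose reference time is outside the block. The proof of exactness is unchanged.

The expected black fraction of a window, averaged over sites, is $p_0$. By Lemma 5 and Jensen's inequality, the expected number of screen elements and visits is
$$O\Big(\mu_r\,n\,\frac MW\,W^r\,p_0^{r/K}\Big)=O\big(\mu_rW^{r-1}p_0^{r/K}N\big).$$
Partial ranking takes time $O(N)$ in total. Each relative shift in the list lies between $-W$ and $W$, so only $O(W^{r-1})$ buckets are needed, and $L=O(\mu_rW^{r-1})$. The stated time follows. ∎

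## Appendix B. Proof of the lower bounds

### B.1 Proof of Theorem 3(a)

In terms of ranks, a lossless screen is a family of sets $T_I\subseteq[M]^I$ with $|I|=r$, such that each $x\in D$ has $x_I\in T_I$ for some $I$. It suffices to prove that, for every $J$,
$$|S_J|\le\sum_I|T_I|. \tag{9}$$
This is immediate for $r=K$, so let $r<K$.

Use the boxes (8), and give each point of $R_u$ the weight $h(u)^{-(K-r)}$. Each box has weight one. The total weight is thus $|S_J|$, and it is carried by $D$.

Fix $I$ and $y\in[M]^I$. We claim that the set $\{x:x_I=y\}$ has weight at most one. Put $d=|I\setminus J|=|J\setminus I|$. If $d=0$, the set meets at most one box, and the claim holds.

If $d\ge1$, the set can meet $R_u$ only when $u$ agrees with $y$ on $I\cap J$. It then contains at most $h(u)^{K-r-d}$ points of $R_u$, whose total weight is at most $h(u)^{-d}$. The vectors $u$ in question are determined by their $d$ coordinates in $J\setminus I$. As a function of these coordinates, $h$ is nonincreasing and at least their maximum. Lemma 4 gives $\sum_uh(u)^{-d}\le1$, which proves the claim.

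The sets $\{x:x_I=y\}$ with $y\in T_I$ cover $D$, so there must be at least $|S_J|$ of them. This is (9). Summing over the $\binom Kr$ choices of $J$ proves part (a). ∎

### B.2 Proof of Theorem 3(b)

We use the standard polynomial construction of Reed–Solomon codes. Take the slides
$$\lambda_k=\sum_{i=1}^{r-1}s_i(k-1)^i,\qquad (s_1,\dots,s_{r-1})\in\mathbb Z_M^{r-1}.$$
At reference time $t=s_0$, detector $k$ is read at time $P(k-1)$, where $P(z)=\sum_{i=0}^{r-1}s_iz^i$.

The Vandermonde determinant of any $r$ distinct nodes in $\{0,\dots,K-1\}$ is invertible modulo $M$, because $M$ is coprime to $(K-1)!$. The times in any $r$ detectors therefore determine $P$. It follows that $L=M^{r-1}$ and $\mu_r=\beta_r=1$.

At every site and in every detector, set the energy to 1 at times $0,\dots,m-1$ and to 0 elsewhere. Let $E_0=K$. A tuple is black exactly when all its times are below $m$, so $p=(m/M)^K$ and $p^{r/K}NL=nm^r$.

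Since $\sum_{i<r}(K-1)^i\le K^{r-1}$, any choice of integers $0\le s_i<m/K^{r-1}$ for $0\le i<r$ gives $0\le P(k-1)<m$ for all $k$. Distinct choices give distinct black pixels. Hence
$$Z\ge n\Big(\frac m{K^{r-1}}\Big)^r=K^{-r(r-1)}\,p^{r/K}NL,$$
and all these pixels must be reported.

Finally, consider the $N$ entries of the first detector. Each entry equal to 1 gives a black pixel in the zero slide, which must be reported. Each entry equal to 0 must be read, because raising it to $K$ would change the output. The algorithm therefore also takes $\Omega(N)$ steps. The two bounds together prove part (b). ∎
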